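\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title{Nonparametric Identification of Differentiated Products Demand with Minimal Micro Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Berry and Haile show that micro data and price instruments identify a nonparametric demand system for $J$ goods when consumers have at least $J$ continuous observed attributes. I show that, in their model, the number of attributes is not what matters. Under support conditions on the demand shocks, demand is identified if the differences between consumers' index vectors generate a dense subgroup of $\R^J$. If they do not, identification fails even with randomly assigned prices. As a result, one continuous attribute can suffice for any number of goods, and so can a binary attribute whose effect varies with other observables. With no other observables, $J+2$ consumer types generically suffice and $J+1$ do not.
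\end{abstract}

\section{Introduction}

Most empirical work on markups, mergers and commodity taxes starts from a demand system for differentiated products. These systems are often estimated from micro data, which record the attributes and choices of many consumers in each market. Berry and Haile (2022, 2024) established what such data can buy. With market-level data, the standard nonparametric argument for $J$ goods needs $2J$ instruments (Berry and Haile, 2014). With micro data, instruments for the $J$ prices are enough.

Their theorem, however, calls for at least $J$ continuous consumer attributes that shift tastes in $J$ independent directions. A study of fifty hospitals would need fifty such attributes, whereas a typical survey has a handful, many of them discrete. Must the dimension of the micro data grow with the number of goods? Must the attributes be continuous? What is the least that will do?

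This paper answers these questions without restricting the demand model further and without adding instruments. In the model, a consumer's attributes shift a vector of $J$ indices. Call the difference between the index vectors of two consumer types a \emph{contrast}. The key condition, which I call \emph{spanning}, is that finite sums of contrasts be dense in $\R^J$. Under support conditions on the demand shocks, spanning is sufficient for identification (Theorems \ref{thm:cond} and \ref{thm:demand}). It is also necessary: without it, even random assignment of prices leaves price counterfactuals unidentified (Theorem \ref{thm:nec}). Three consequences stand out.

First, a single continuous attribute suffices for any $J$, provided its effects on the $J$ indices and the constant function are linearly independent. The demand shocks may have any open connected support, however small. For example, consumers' locations on a map are enough when choices depend on distances to any number of distinct sellers.

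Second, the attributes can be discrete. If the support of the shocks is wide enough, though possibly bounded, then $J+2$ consumer types suffice for almost every configuration of their indices. With $J+1$ types, spanning fails for every configuration.

Third, consumer observables that enter demand in an unrestricted way, and that Berry and Haile hold fixed, have identifying power. A binary attribute can suffice if its effect on the indices varies with, say, income.

The argument starts from an idea of Berry and Haile. Two markets with the same prices are \emph{matched} if some type in the first has the same choice probabilities as some type in the second. Their demand shocks then differ by a contrast. Berry and Haile differentiate this relation, so they need an invertible $J\times J$ Jacobian. I compose matches instead. Although a single match moves the shock within a thin set, a chain of matches can move it in any direction. The instrumental variables step that follows is theirs, and rests on Newey and Powell (2003).

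Theorem \ref{thm:cond} contains Theorem 1 of Berry and Haile (2022), whose numbering I follow when citing them. The published version revises the support conditions but keeps $J$ continuous attributes in its main results. Its supplement, like section 5.2 of the 2022 paper, weakens the demands on the micro data in exchange for other assumptions, such as a nested logit form. In later work, Chen (2025) restates the model in terms of potential outcomes, and Grigorian (2026) estimates a version with a logit link. Borusyak, Chen, Hull and Lei (2026) identify price counterfactuals from market-level data using $J$ proxies and a faithfulness condition on the instruments. I know of no earlier result that identifies the general model from price instruments and fewer than $J$ attributes.

The tools have antecedents elsewhere. Iterated matches and dense orbits are used by Torgovitsky (2015) and D'Haultf{\oe}uille and F\'evrier (2015) in triangular models. Periodic ambiguities caused by discrete covariates are familiar from duration analysis (Abbring and Ridder, 2015). Lemma \ref{lem:rigid} concerns a restricted Pexider equation, studied on open domains by Rad\'o and Baker (1987) and on submanifolds by Charalambides (2012). In one dimension it is close to the periodicity theorem of Fine and Wilf (1965). Ahuja, Hartford and Bengio (2022) recover a latent vector up to an affine map from unknown shifts, assuming analyticity and a further regularity condition.

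Section \ref{sec:model} presents the model and section \ref{sec:ex} gives examples. Section \ref{sec:id} proves the main results. Section \ref{sec:disc} gives an exact criterion for narrow supports and shows how additional instruments can make up for a failure of spanning. Section \ref{sec:lessons} draws lessons for practice, and section \ref{sec:conc} concludes.

\section{Model and Features of Interest}\label{sec:model}

\subsection{Setup}

Each market $t$ has $J$ goods and an outside option. It is described by prices $P_t\in\R^J$, other observables $X_t$, price instruments $W_t$, and unobserved demand shocks $\Xi_t\in\R^J$ with finite mean. A consumer's observed \emph{type} is a pair $(z,y)$. The set of types $\Omega$ may depend on $X_t$ but is otherwise common to all markets. I put no structure on $\Omega$: the attribute $z$ may be a vector, a scalar or a label, and $y$ may be absent.

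Demand $s(z,y,p,x,\xi)$ is the $J$-vector of choice probabilities, or of expected quantities. In every market of the population we observe $(p_t,x_t,w_t)$ and the shares
\[
S_t(z,y)=s(z,y,p_t,x_t,\xi_t),\qquad (z,y)\in\Omega .
\]
As in Berry and Haile (2022), the support of a variable is the set of values it takes in the population, and so may be open. All functions are taken to be measurable.

\subsection{Demand and Conditional Demand}

The \emph{conditional demand} of market $t$ is the map $(z,y,p)\mapsto s(z,y,p,x_t,\xi_t)$. It gives the market's price elasticities and its response to counterfactual prices, and it is the main object of interest. The full function $s$ is needed only for counterfactual changes in $x$.

\subsection{Core Assumptions}

\begin{assumption}[Separable Index]\label{a:index}
$s(z,y,p,x,\xi)=\sigma\big(g(z,y,x)+h(x,\xi),y,p,x\big)$, where $g$ takes values in $\R^J$ and $h(x,\xi)=\xi-E[\Xi_t|X_t=x]$.
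\end{assumption}

\begin{assumption}[Invertible Demand]\label{a:inv}
On the support of the index $g+h$ given $(y,p,x)$, the map $\sigma(\cdot,y,p,x)$ is continuous and injective and has a continuous inverse.
\end{assumption}

Both are implied by Assumptions 1--5 of Berry and Haile (2022). There the index has open support, so continuity of the inverse follows from invariance of domain. I do not assume that $g$ is injective or that any function is differentiable.

Except where noted, I condition on $X_t=x$, impose every assumption at each $x$, drop $x$ from the notation, and write $\Xi_t$ for the centered shock $h(x,\Xi_t)$. Thus
\begin{equation}\label{eq:model}
S_t(z,y)=\sigma\big(g(z,y)+\xi_t,\,y,\,p_t\big).
\end{equation}
Let $U_p$ denote the support of $\Xi_t$ given $P_t=p$.

\subsection{Contrasts and Matches}

Fix a nonempty set $\Omega_0\subseteq\Omega$ of types to be used in the argument. One can always take $\Omega_0=\Omega$, but the assumptions below may be easier to meet on a subset. For each $y$, let $G_y=\{g(z,y):(z,y)\in\Omega_0\}$. The set of \emph{contrasts} is
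\[
D=\{g(z,y)-g(z',y):\ (z,y),(z',y)\in\Omega_0\}.
\]
Each contrast compares two types with the same $y$, but $D$ pools contrasts over all $y$. Note that $0\in D$ and $D=-D$.

Markets $t$ and $t'$ with the same prices are \emph{matched} if $S_t(z,y)=S_{t'}(z',y)$ for some $(z,y),(z',y)\in\Omega_0$. Matches are observed. By Assumption \ref{a:inv}, a match occurs exactly when $\xi_{t'}-\xi_t\in D$.

\begin{assumption}[Spanning]\label{a:span}
There is no $k\in\R^J\setminus\{0\}$ such that $k\cdot d$ is an integer for every $d\in D$.
\end{assumption}

By Kronecker's theorem, this says that finite sums of contrasts are dense in $\R^J$. The proofs use only the form stated in the assumption. It implies that $D$ spans $\R^J$ linearly. If every $G_y$ is connected, the two properties are equivalent, because an integer-valued continuous function on a connected set is constant.

\section{Examples}\label{sec:ex}

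Consider utilities in the style of Berry, Levinsohn and Pakes (1995),
\[
u_{ijt}=g_j(z_{it},y_{it})+\xi_{jt}+\mu_{ijt},
\]
where the distribution of the taste shocks $\mu_{it}$ may depend freely on $(y_{it},p_t)$. Berry, Gandhi and Haile (2013) give conditions under which the resulting demand is invertible.

\medskip\noindent\emph{Age.} Let $z$ be a scalar ranging over an interval, and let $g_j(z)=\sum_{m=1}^J\pi_{jm}z^m$. Spanning holds exactly when the matrix $(\pi_{jm})$ is nonsingular. The researcher need not know that $g$ has this form.

\medskip\noindent\emph{Distance.} Let $z$ range over an open connected subset of the plane, and let $g_j(z)=-\alpha_j\|z-\ell_j\|$, where the sellers' locations $\ell_j$ are distinct and each $\alpha_j\ne0$. Berry and Haile (2022) point out that such distances lie on a two-dimensional surface. Nevertheless, spanning holds for every $J$. To see this, suppose $k\cdot g$ is constant on an open set. It is analytic on the connected set $\R^2\setminus\{\ell_1,\dots,\ell_J\}$, so it is constant on the whole plane. But it is not differentiable at $\ell_j$ unless $k_j=0$. Hence $k=0$.

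\medskip\noindent\emph{A binary attribute.} Let $z\in\{0,1\}$, and let income $y$ range over an interval. Suppose the gap $d(y)=g(1,y)-g(0,y)$ is continuous and the functions $1,d_1,\dots,d_J$ are linearly independent. If $k\cdot d(y)$ is always an integer then it is constant, so $k=0$. Thus spanning holds.

\medskip\noindent\emph{A linear index.} If $g$ is linear in $K<J$ attributes and does not depend on $y$, the contrasts lie in a proper subspace and spanning fails. Section \ref{sec:trade} returns to this case.

\section{Identification}\label{sec:id}

A \emph{rival} is a model $(\tilde\sigma,\tilde g,\tilde\Xi_t)$ that satisfies Assumptions \ref{a:index} and \ref{a:inv}, reproduces the shares of every market, and satisfies the exclusion restriction $E[\tilde\Xi_t|W_t]=0$. Rivals need not satisfy any spanning or support condition. Conditional demand is \emph{identified} if for each rival there is a set of prices $\mathcal P_0$, of probability one, such that
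\begin{equation}\label{eq:ident}
\tilde\sigma\big(\tilde g(z,y)+\tilde\xi_t,y,p\big)=\sigma\big(g(z,y)+\xi_t,y,p\big)
\end{equation}
for all $(z,y)\in\Omega$, all markets with $p_t\in\mathcal P_0$, and all $p\in\mathcal P_0$ with $\xi_t\in U_p$.

I first show that a rival's contrasts must be a linear transformation of the true ones. I then show the same for its demand shocks, which yields identification. The section ends with the converse.

\subsection{Key Lemmas}

\begin{lemma}\label{lem:psi}
Let Assumptions \ref{a:index} and \ref{a:inv} hold. For any rival there are continuous injective maps $\psi_p:U_p\to\R^J$ such that $\tilde\xi_t=\psi_{p_t}(\xi_t)$ for all $t$. If $d=g(z,y)-g(z',y)$ and $\xi,\xi+d\in U_p$, then
\begin{equation}\label{eq:fe}
\psi_p(\xi+d)-\psi_p(\xi)=\tilde g(z,y)-\tilde g(z',y).
\end{equation}
\end{lemma}

\begin{proof}
Fix a type $(z^0,y^0)$. Since the rival reproduces this type's shares, $\tilde\xi_t=\psi_{p_t}(\xi_t)$ with
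\[
\psi_p(\xi)=\tilde\sigma^{-1}\big(\sigma(g(z^0,y^0)+\xi,y^0,p);y^0,p\big)-\tilde g(z^0,y^0).
\]
This map is continuous and injective by Assumption \ref{a:inv}. Now take markets $t$ and $t'$ with price $p$ and shocks $\xi$ and $\xi+d$. By (\ref{eq:model}), $S_t(z,y)=S_{t'}(z',y)$. Injectivity of $\tilde\sigma$ gives $\tilde g(z,y)+\tilde\xi_t=\tilde g(z',y)+\tilde\xi_{t'}$, which is (\ref{eq:fe}).
\end{proof}

The right side of (\ref{eq:fe}) depends on neither $\xi$ nor $p$.\footnote{One might ask rivals to fit only almost every market. Suppose $\sigma$ and $\tilde\sigma$ map $\R^J$ homeomorphically onto the same set, such as the interior of the simplex. Then $\psi_p$ is continuous on $\R^J$, and for almost every $p$ equation (\ref{eq:fe}) extends by continuity to the closed support. The argument below then applies as long as the ball in Assumption \ref{a:nondeg} exists at a non-null set of prices.} The next lemma shows how restrictive this is. An open ball of infinite radius is understood to be $\R^J$.

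\begin{lemma}\label{lem:rigid}
Let $r\in(0,\infty]$. Let $C\subset\R^J$ be a set of vectors of length less than $r$ such that no $k\ne0$ has $k\cdot d\in\Z$ for all $d\in C$. Let $O$ be an open ball of radius $R\ge(J+1)r$, and let $O'$ be the concentric open ball of radius $R-Jr$, with $O'=\R^J$ if $R=\infty$. Suppose $\psi:O\to\R$ is continuous and, for each $d\in C$, the difference $\psi(u+d)-\psi(u)$ is constant on $\{u:u,u+d\in O\}$. Then $\psi$ is affine on $O'$.
\end{lemma}

\begin{proof}
No nonzero vector is orthogonal to $C$, so $C$ contains a basis $d_1,\dots,d_J$. After subtracting a linear function from $\psi$, we may assume that $\psi(u+d_i)=\psi(u)$ whenever both points lie in $O$. Let
\[
\Pi=\Big\{\sum_i\theta_id_i:\theta\in[0,1]^J\Big\},\qquad
\Lambda=\{k\in\R^J:k\cdot d_i\in\Z\text{ for all }i\}.
\]
For $u\in O'$ we have $u+\Pi\subset O$. So for $k\in\Lambda$ we can define
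\[
I_k(u)=\int_{u+\Pi}\psi(v)\,e^{-2\pi \mathrm{i}\,k\cdot v}\,dv,\qquad u\in O'.
\]
The derivative of $I_k$ in the direction $d_i$ is proportional to the difference between the integrals over two opposite faces of $u+\Pi$. This difference is zero, because the integrand is unchanged by a shift of $d_i$. Hence $I_k$ is constant on $O'$.

Take $k\in\Lambda\setminus\{0\}$, and choose $d\in C$ with $k\cdot d\notin\Z$. Let $c$ be the constant value of $\psi(\cdot+d)-\psi(\cdot)$. Since $O'$ has radius at least $r$, it contains a pair $u,u+d$. A change of variables gives
\[
I_k(u+d)=e^{-2\pi \mathrm{i}\,k\cdot d}\Big(I_k(u)+c\int_{u+\Pi}e^{-2\pi \mathrm{i}\,k\cdot v}\,dv\Big)=e^{-2\pi \mathrm{i}\,k\cdot d}\,I_k(u).
\]
As $I_k$ is constant and $e^{-2\pi \mathrm{i}\,k\cdot d}\ne1$, we have $I_k\equiv0$.

For each $u\in O'$, the exponentials indexed by $\Lambda$ form an orthogonal basis of $L^2(u+\Pi)$. So the continuous function $\psi$ is constant on $u+\Pi$, with value $I_0/\mathrm{vol}(\Pi)$. This value does not depend on $u$, and $u\in u+\Pi$. Thus $\psi$ is constant on $O'$, and the original function is affine there.
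\end{proof}

To apply the lemma, the shocks must vary enough at one price to bridge the gaps between consumer types.

\begin{assumption}[Nondegeneracy]\label{a:nondeg}
For some $r\in(0,\infty]$:
(i) any two points of the same set $G_y$ are joined by a finite chain in $G_y$ with steps of length less than $r$; and
(ii) for some $p$, the set $U_p$ contains an open ball of radius $(J+1)r$.
\end{assumption}

If each $G_y$ is connected, part (i) holds for every $r>0$. The assumption then asks only that some $U_p$ have an interior point, which is Assumption 6 of Berry and Haile (2022).

\begin{lemma}\label{lem:g}
Under Assumptions \ref{a:index}--\ref{a:nondeg}, for any rival there is a nonsingular matrix $B$ such that
\begin{equation}\label{eq:B}
\tilde g(z,y)-\tilde g(z',y)=B\big(g(z,y)-g(z',y)\big)\quad\text{for all }(z,y),(z',y)\in\Omega_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $C$ be the set of contrasts of length less than $r$. By Assumption \ref{a:nondeg}(i), every contrast is a finite sum of elements of $C$. So by Assumption \ref{a:span}, no $k\ne0$ has $k\cdot d\in\Z$ for all $d\in C$. Take the price $p$ and the ball of Assumption \ref{a:nondeg}(ii). By Lemma \ref{lem:psi}, Lemma \ref{lem:rigid} applies to each coordinate of $\psi_p$. Hence $\psi_p(\xi)=B\xi+b$ on a ball of radius $r$, and $B$ is nonsingular because $\psi_p$ is injective. For each $d\in C$, this ball contains a pair $\xi,\xi+d$. So (\ref{eq:fe}) gives (\ref{eq:B}) for all pairs of types whose contrast lies in $C$. Summing along chains gives (\ref{eq:B}) in general.
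\end{proof}

\subsection{Identification of Conditional Demand}

Say that $U_p$ is \emph{linked} if every continuous $F:U_p\to\R$ that satisfies $F(\xi)=F(\xi')$ whenever $\xi-\xi'\in D$ is constant.

\begin{assumption}[Linked Markets]\label{a:link}
$U_p$ is linked for almost every $p$.
\end{assumption}

This assumption can be checked from the population distribution. At a given price, the shares of any one type are a homeomorphic image of the shock. So the assumption says that no nonconstant continuous function of these shares agrees across all matched markets. The next lemma gives primitive conditions. It also covers the closures of the sets listed, since a set with a linked dense subset is linked.

\begin{lemma}\label{lem:link}
The set $U_p$ is linked in each of the following cases:
\begin{enumerate}
\item[(a)] any two markets with price $p$ are matched; or $D$ contains a neighborhood of the origin and $U_p$ is connected;
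\item[(b)] spanning holds, each $G_y$ is connected, and $U_p$ is open and connected;
\item[(c)] spanning holds and $U_p=\R^J$;
\item[(d)] spanning holds, $\Omega_0$ is finite, and $U_p$ is a connected union of open balls of radius at least $R_0$, where $R_0<\infty$ depends only on $D$.
\end{enumerate}
In cases (b)--(d), Assumption \ref{a:nondeg} holds as well. Conversely, if some $U_p$ is linked and has an interior point, then spanning holds.
\end{lemma}

\begin{proof}
Let $F$ be continuous, with $F(\xi)=F(\xi')$ whenever $\xi-\xi'\in D$. In case (a), $F$ is either constant outright or locally constant on a connected set.

For the other cases, note that whenever Lemma \ref{lem:rigid} applies to $F$ with $C\subseteq D$, the function $F$ is constant on $O'$. This is because its linear part vanishes on $C$, which contains a basis.

In case (b), take any $\xi\in U_p$, and choose $r$ so that the ball of radius $(J+1)r$ around $\xi$ lies in $U_p$. Connectedness of the sets $G_y$ gives Assumption \ref{a:nondeg}(i) for this $r$. As in the proof of Lemma \ref{lem:g}, Lemma \ref{lem:rigid} then applies with $C$ the set of contrasts shorter than $r$. So $F$ is locally constant, and hence constant. In case (c), apply Lemma \ref{lem:rigid} with $r=\infty$ and $C=D$.

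In case (d), take $r>\max_{d\in D}\|d\|$ and set
\[
\kappa=\min_{\|v\|=1}\max_{d\in D}v\cdot d\in(0,r),\qquad R_0=Jr+r^2/\kappa>(J+1)r .
\]
Assumption \ref{a:nondeg} holds with this $r$. Consider one of the balls, and place the origin at its center. By Lemma \ref{lem:rigid}, $F$ is constant on $\{\|u\|<r^2/\kappa\}$. If $u$ is in the ball and $\|u\|\ge r^2/\kappa$, some $d\in D$ has $u\cdot d\ge r^2$, and then $\|u-d\|^2\le\|u\|^2-r^2$. Finitely many such steps carry $u$ into $\{\|u\|<r^2/\kappa\}$ without leaving the ball or changing $F$. So $F$ is constant on each ball, and hence on $U_p$.

Finally, if spanning fails at $k$, then $\sin(2\pi k\cdot\xi)$ agrees across matches and is not constant on any open set.
\end{proof}

Case (a) is the one that arises with $J$ continuous attributes, and I claim no novelty for it. The remaining requirement is the usual one on instruments.

\begin{assumption}[Instruments for Prices]\label{a:iv}
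(i) $E[\Xi_t|W_t]=0$ almost surely.
(ii) If $c(P_t)$ is integrable and $E[c(P_t)|W_t]=0$ almost surely, then $c(P_t)=0$ almost surely.\footnote{Berry and Haile state completeness jointly in $(X_t,P_t)$. That version can be used instead, by applying it in Lemma \ref{lem:shock} to $c(X_t,P_t)1\{\|B(X_t)\|\le n\}$ for each $n$.}
\end{assumption}

\begin{lemma}\label{lem:shock}
Under Assumptions \ref{a:index}--\ref{a:iv}, for any rival there is a set $\mathcal P_0$ of probability one such that $\tilde\xi_t=B\xi_t$ whenever $p_t\in\mathcal P_0$.
\end{lemma}

\begin{proof}
By (\ref{eq:fe}) and (\ref{eq:B}), the continuous map $\xi\mapsto\psi_p(\xi)-B\xi$ takes the same value at any two points of $U_p$ that differ by a contrast. By Assumption \ref{a:link}, for almost every $p$ it equals a constant $c(p)$. Then $c(P_t)=\tilde\Xi_t-B\Xi_t$ is integrable and has mean zero given $W_t$. Completeness gives $c(P_t)=0$ almost surely.
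\end{proof}

\begin{theorem}\label{thm:cond}
Under Assumptions \ref{a:index}--\ref{a:iv}, conditional demand is identified for all types in $\Omega$.
\end{theorem}

\begin{proof}
Take a market $t$ with $p_t\in\mathcal P_0$ and a price $p\in\mathcal P_0$ with $\xi_t\in U_p$. Some market $t'$ has $p_{t'}=p$ and $\xi_{t'}=\xi_t$. By Lemma \ref{lem:shock}, $\tilde\xi_{t'}=\tilde\xi_t$. So both sides of (\ref{eq:ident}) equal $S_{t'}(z,y)$.
\end{proof}

To recover Theorem 1 of Berry and Haile (2022), let $\Omega_0$ consist of the types with $y$ equal to their reference value $y^0$. Their Assumptions 3 and 5 make $G_{y^0}$ open and connected, which gives spanning. Their Assumption 6 then gives nondegeneracy. Their common choice probability condition implies that any two markets with the same price are matched, so Lemma \ref{lem:link}(a) applies.

\subsection{Identification of Demand}

Now restore $x$, and require the following of both the true model and its rivals.

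\begin{assumption}[Exogenous Characteristics]\label{a:exog}
$E[\Xi_t|X_t]=0$.
\end{assumption}

Berry and Haile fix the units of the index at each $x$ by normalizing a Jacobian of $g$. Here one can instead choose, at each $x$, $J$ pairs of types in $\Omega_0$ with linearly independent contrasts, and normalize those contrasts to be the unit vectors. By Lemma \ref{lem:g}, all rivals agree on which pairs qualify. As in their treatment, the normalization is part of what it means to hold $\xi$ fixed while $x$ changes.

\begin{theorem}\label{thm:demand}
Under Assumptions \ref{a:index}--\ref{a:exog} and this normalization, $s(z,y,p,x,\xi)$ is identified for almost every $(p,x)$, all types, and all $\xi$ in the support of $\Xi_t$ given $(p,x)$.
\end{theorem}

\begin{proof}
The normalization and (\ref{eq:B}) force $B=I$ at each $x$. Assumption \ref{a:exog} gives $h(x,\xi)=\xi$. So by Lemma \ref{lem:shock}, each market's shock $\xi_t$ is identified, and $s(z,y,p_t,x_t,\xi_t)=S_t(z,y)$ is observed.
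\end{proof}

\subsection{Necessity of Spanning}

From here on take $\Omega_0=\Omega$, so that all types are used. I show that without spanning, identification fails for every demand system under the most familiar kind of first stage.

\begin{assumption}[Benchmark Design]\label{a:bench}
(i) Each $\sigma(\cdot,y,p)$ is defined, continuous and injective on all of $\R^J$.
(ii) $P_t$ has a Lebesgue density, and $P_t=m(W_t)+V_t$ with $W_t$ independent of $(\Xi_t,V_t)$.
\end{assumption}

The dependence between $V_t$ and $\Xi_t$ is unrestricted. The case $P_t=W_t$ is random assignment of prices, under which Assumption \ref{a:iv} holds.

\begin{lemma}\label{lem:perturb}
Let Assumptions \ref{a:index}, \ref{a:inv} and \ref{a:bench} hold. Suppose $F$ is a bounded function on the support of $\Xi_t$ with
\begin{equation}\label{eq:lip}
|F(\xi)-F(\xi')|\le\dist(\xi-\xi',D)\quad\text{for all }\xi,\xi'.
\end{equation}
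Suppose also that two points $\xi^0,\xi^1$ with $F(\xi^0)\ne F(\xi^1)$ both lie in $U_p$ for a non-null set of prices. Then conditional demand is not identified.
\end{lemma}

\begin{proof}
Choose $\tau\ne0$ small enough that $E[e^{\mathrm{i}\tau\cdot V_t}]\ne0$. Define
\[
\lambda=\frac{E[F(\Xi_t)e^{\mathrm{i}\tau\cdot V_t}]}{E[e^{\mathrm{i}\tau\cdot V_t}]},\qquad
b(p)=\operatorname{Re}(\lambda e^{\mathrm{i}\tau\cdot p}),\qquad
f(\xi,p)=F(\xi)\cos(\tau\cdot p)-b(p).
\]
By independence,
\[
E[f(\Xi_t,P_t)|W_t]=\operatorname{Re}\Big(e^{\mathrm{i}\tau\cdot m(W_t)}\,E\big[(F(\Xi_t)-\lambda)e^{\mathrm{i}\tau\cdot V_t}\big]\Big)=0 .
\]
Let $e_1$ be the first unit vector, and set $\tilde g=g$ and $\tilde\Xi_t=\Xi_t+\frac12f(\Xi_t,P_t)e_1$. Then $E[\tilde\Xi_t|W_t]=0$.

For each $y$, define on $\R^J$ the $1$-Lipschitz function
\[
F_y(u)=\inf_{z,\xi}\big\{F(\xi)+\|u-g(z,y)-\xi\|\big\}.
\]
By (\ref{eq:lip}), $F_y(g(z,y)+\xi)=F(\xi)$. The map
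\[
\varphi_{y,p}(u)=u+\tfrac12\big(F_y(u)\cos(\tau\cdot p)-b(p)\big)e_1
\]
is the identity plus a contraction, so it is a bi-Lipschitz bijection of $\R^J$. Let $\tilde\sigma(u,y,p)=\sigma(\varphi_{y,p}^{-1}(u),y,p)$. For every type, shock and price,
\begin{equation}\label{eq:rival}
\tilde\sigma\big(g(z,y)+\xi+\tfrac12f(\xi,p)e_1,y,p\big)=\sigma\big(g(z,y)+\xi,y,p\big).
\end{equation}
So $(\tilde\sigma,\tilde g,\tilde\Xi_t)$ is a rival.

Consider a market with shock $\xi$ and price $p$, and a counterfactual price $p'$. The rival predicts $\tilde\sigma(g(z,y)+\xi+\frac12f(\xi,p)e_1,y,p')$. By (\ref{eq:rival}) at $p'$ and injectivity of $\tilde\sigma$, this prediction is correct only if $f(\xi,p)=f(\xi,p')$. When $\cos(\tau\cdot p)\ne\cos(\tau\cdot p')$, that equality holds for at most one value of $F(\xi)$. It therefore fails at $\xi^0$ or at $\xi^1$. Since $P_t$ has a density, each level set of $\cos(\tau\cdot p)$ is null. So every $\mathcal P_0$ of probability one contains such a pair $p,p'$ with $\xi^0,\xi^1\in U_p\cap U_{p'}$.
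\end{proof}

\begin{theorem}\label{thm:nec}
Let Assumptions \ref{a:index}, \ref{a:inv} and \ref{a:bench} hold, and let $U_p$ have an interior point for almost every $p$. If spanning fails, conditional demand is not identified.
\end{theorem}

\begin{proof}
Take $k\ne0$ with $k\cdot d\in\Z$ for all $d\in D$, and let $F(\xi)=\sin(2\pi k\cdot\xi)/(2\pi\|k\|)$. This function is $1$-Lipschitz and unchanged by adding a contrast, so (\ref{eq:lip}) holds. There are countably many balls with rational center and radius, so one of them lies in $U_p$ for a non-null set of prices. As $F$ is not constant on that ball, Lemma \ref{lem:perturb} applies.
\end{proof}

Smoothness assumptions cannot repair this failure. With this $F$, one can take $F_y(u)=F(u-g(z_y,y))$ for any type $(z_y,y)$, so that $\varphi_{y,p}$ is real analytic. The two models then disagree at Lebesgue-almost every $(\xi,p,p')$.

Theorems \ref{thm:cond} and \ref{thm:nec} together settle how much micro data is needed.

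\begin{corollary}\label{cor}
Let Assumptions \ref{a:index}, \ref{a:inv} and \ref{a:iv} hold.
\begin{enumerate}
\item[(i)] Suppose $y$ is absent, $g(\Omega)$ is connected, and each $U_p$ is open and connected. If $1,g_1,\dots,g_J$ are linearly independent functions of $z$, conditional demand is identified, whatever the dimension of $z$. Otherwise spanning fails.
\item[(ii)] Suppose $\Omega$ is finite, and let $n$ be the number of types minus the number of values of $y$. If $n\ge J+1$, then for Lebesgue-almost every $g$ spanning holds, and conditional demand is identified provided each $U_p$ is as in Lemma \ref{lem:link}(c) or (d). If $n\le J$, spanning fails for every $g$.
\end{enumerate}
Where spanning fails, conditional demand is not identified under the conditions of Theorem \ref{thm:nec}.
\end{corollary}

\begin{proof}
In part (i), linear independence says that $D$ spans $\R^J$ linearly, which is equivalent to spanning because $g(\Omega)$ is connected. Apply Lemma \ref{lem:link}(b) and Theorem \ref{thm:cond}.

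In part (ii), pick a base type for each $y$. Let $d_1,\dots,d_n$ be the contrasts of the other types with their base types. Every contrast is an integer combination of these. If $n\le J$, either the $d_i$ lie in a proper subspace or they form a basis. In both cases some $k\ne0$ has $k\cdot d_i\in\Z$ for all $i$.

If $n\ge J+1$, then for almost every $g$ the vectors $d_1,\dots,d_J$ form a basis and $d_{J+1}=\sum_{i\le J}\theta_id_i$, with $1,\theta_1,\dots,\theta_J$ linearly independent over the rationals. Suppose $k\cdot d_i=m_i\in\Z$ for all $i\le J+1$. Then $\sum_{i\le J}\theta_im_i=m_{J+1}$, so every $m_i$ is zero and $k=0$. Apply Lemma \ref{lem:link} and Theorem \ref{thm:cond}.
\end{proof}

Thus the minimum is $J+2$ types when $y$ is absent. With a binary attribute, it is $J+1$ values of $y$.

\section{Discussion}\label{sec:disc}

\subsection{What About Narrow Supports?}

With discrete types, some support condition is unavoidable. If the shocks vary too little, no two markets with different shocks are matched. In one natural setting it is possible to say exactly what is needed, with no assumption on the types or on the shape of the support.

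For markets with the same price, define the observable quantities
\[
\rho(t,t')=\inf_{(z,y),(z',y)\in\Omega}\|S_t(z,y)-S_{t'}(z',y)\|,\qquad
\delta(t,t')=\inf\sum_i\rho(t_i,t_{i+1}),
\]
where the second infimum is over finite chains of markets with that price running from $t$ to $t'$. So $\delta(t,t')=0$ when the two markets are joined by chains of near matches with arbitrarily small total error.

\begin{theorem}\label{thm:narrow}
Let Assumptions \ref{a:index}, \ref{a:inv} and \ref{a:iv} hold. Suppose $W_t$ is independent of $\Xi_t$, and $U_p=U$ does not depend on $p$. Restrict the true model and its rivals to those in which $\sigma(\cdot,y,p)$ is bi-Lipschitz on the support of the index, with constants that do not depend on $y$. If $\delta\equiv0$, conditional demand is identified. Under Assumption \ref{a:bench}, it is identified only if $\delta\equiv0$.
\end{theorem}

\begin{proof}
Let $\delta^*(\xi,\xi')$ be the infimum of $\sum_i\dist(\xi^i-\xi^{i+1},D)$ over finite chains in $U$ from $\xi$ to $\xi'$. At each price, $\delta(t,t')$ lies between two positive multiples of $\delta^*(\xi_t,\xi_{t'})$. So $\delta\equiv0$ if and only if $\delta^*\equiv0$.

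Suppose $\delta^*\equiv0$, and take a rival. At price $p$, the map from the true index to the rival's index is Lipschitz with a constant $L_p$ that does not depend on $y$. That is,
\[
\|\psi_p(\xi)-\psi_p(\xi')+\tilde g(z,y)-\tilde g(z',y)\|\le L_p\|\xi-\xi'+g(z,y)-g(z',y)\| .
\]
Fix a price $p^0$, and let $F=\psi_p-\psi_{p^0}$. Combining the inequalities at $p$ and $p^0$ eliminates $\tilde g$. Taking the infimum over types then gives
\[
\|F(\xi)-F(\xi')\|\le(L_p+L_{p^0})\dist(\xi-\xi',D).
\]
Summing along chains shows that $F$ is a constant $c(p)$. Hence $\tilde\Xi_t=\psi_{p^0}(\Xi_t)+c(P_t)$. The first term is integrable, since $\psi_{p^0}$ is Lipschitz, and it is independent of $W_t$. So $E[c(P_t)|W_t]$ is constant, and by completeness $c(P_t)$ is almost surely constant. Outside a null set of prices, markets with equal true shocks therefore have equal rival shocks. The proof of Theorem \ref{thm:cond} uses nothing more.

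Now suppose $\delta^*(\xi^0,\xi^1)>0$. By the triangle inequality, $F=\min\{1,\delta^*(\xi^0,\cdot)\}$ satisfies (\ref{eq:lip}), and it separates $\xi^0$ from $\xi^1$. Lemma \ref{lem:perturb} applies, and the rival it constructs meets the bi-Lipschitz restriction.
\end{proof}

\subsection{What If the Contrasts Do Not Span?}\label{sec:trade}

Micro data that fall short of spanning can still replace some instruments. Drop $y$, and suppose $g(\Omega)$ is connected and its contrasts span a subspace $L$ of dimension $K$. Following Berry and Haile (2014; 2022, section 5.2.1), let some product characteristics enter demand only through the index. Here $X_t\in\R^{J-K}$ denotes these characteristics, which I no longer hold fixed. The model is
\begin{equation}\label{eq:trade}
S_t(z)=\sigma\big(g(z)+\Delta_t,\,p_t\big),\qquad \Delta_t=MX_t+\Xi_t ,
\end{equation}
where $M$ is an unknown $J\times(J-K)$ matrix whose columns span a complement of $L$. Let $N$ be the matrix with $NM=I$ and null space $L$.

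\begin{theorem}\label{thm:trade}
In model (\ref{eq:trade}), let Assumption \ref{a:inv} hold. Suppose $X_t$ is integrable, $E[\Xi_t|X_t,W_t]=0$, and $\Delta_t$ has open convex support given each price. Suppose the distribution of $(N\Delta_t,P_t)$ given $(X_t,W_t)$ is complete. Then for any rival of the same form with $E[\tilde\Xi_t|X_t,W_t]=0$, there is a matrix $B$ such that $\tilde M=BM$ and $\tilde\Xi_t=B\Xi_t$ almost surely. Hence, outside a null set of markets, the effects of both $P_t$ and $X_t$ on demand are identified on the support.
\end{theorem}

\begin{proof}
Lemma \ref{lem:psi} holds with $\Delta_t$ in place of $\Xi_t$. Each nonempty slice of the support of $\Delta_t$ parallel to $L$ is open and convex in a $K$-dimensional affine space. Within that space, the contrasts satisfy spanning. The proof of Lemma \ref{lem:g}, applied to one slice, gives a linear map $B:L\to\R^J$ satisfying (\ref{eq:B}). Extend it to $\R^J$ by setting $BM=\tilde M$.

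By Lemma \ref{lem:link}(b), $\psi_p-B$ is constant on each slice. So $\tilde\Delta_t=B\Delta_t+c(N\Delta_t,P_t)$ for some function $c$. Equivalently, $\tilde\Xi_t=B\Xi_t+c(N\Delta_t,P_t)$. Taking conditional means and using completeness gives $c(N\Delta_t,P_t)=0$ almost surely.

Thus, at any value of $x$, the rival's counterfactual index $\tilde Mx+\tilde\xi_t$ equals $B(Mx+\xi_t)$. The argument of Theorem \ref{thm:cond} now applies.
\end{proof}

The completeness condition concerns a vector of dimension $2J-K$. Each dimension spanned by the contrasts therefore saves one instrument. At $K=0$ the count is the $2J$ of market-level data, and at $K=J$ only price instruments remain.

\section{Lessons for Applied Work}\label{sec:lessons}

\subsection{Count Contrasts, Not Attributes}

A short list of demographics is not in itself an obstacle to identification. What matters is whether different goods appeal to different parts of the demographic range in different ways. Age can do the work of many attributes if some goods appeal to the young, others to the middle-aged, and others to the old. A specification that is linear in a few demographics assumes this variation away. Where it is present, nonlinear terms and interactions bear on identification as well as on fit.

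\subsection{What Does Not Follow}

These results concern identification only, and they rely on additive separability of the index. They give no rates of convergence. The discrete case may be especially delicate in finite samples, since the values of $g$ at which spanning fails are dense even though they have measure zero.

The converse also has limits. Theorem \ref{thm:nec} shows that the exclusion and completeness conditions cannot deliver identification without spanning. It leaves open that stronger assumptions might, such as full independence imposed on all rivals, shape restrictions on $\sigma$, or a richer first stage. Finally, for discrete types whose shocks have narrow supports that vary with price, I have only the sufficient conditions of Theorem \ref{thm:cond}.

\section{Conclusion}\label{sec:conc}

Berry and Haile showed that micro data can take the place of instruments for quantities. This paper shows how little micro data that requires. The consumer observables need not be continuous or as numerous as the goods. Given enough variation in demand shocks, what is needed is that their contrasts generate a dense subgroup of the index space. One continuous attribute can achieve this, and so can $J+2$ consumer types.

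\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Abbring, J. H., and G. Ridder (2015): ``Regular Variation and the Identification of Generalized Accelerated Failure-Time Models,'' \emph{Econometric Theory}, 31, 1229--1248.
\item Ahuja, K., J. Hartford, and Y. Bengio (2022): ``Weakly Supervised Representation Learning with Sparse Perturbations,'' arXiv:2206.01101.
\item Berry, S., A. Gandhi, and P. Haile (2013): ``Connected Substitutes and Invertibility of Demand,'' \emph{Econometrica}, 81, 2087--2111.
\item Berry, S. T., and P. A. Haile (2014): ``Identification in Differentiated Products Markets Using Market Level Data,'' \emph{Econometrica}, 82, 1749--1797.
\item Berry, S. T., and P. A. Haile (2022): ``Nonparametric Identification of Differentiated Products Demand Using Micro Data,'' arXiv:2204.06637.
\item Berry, S. T., and P. A. Haile (2024): ``Nonparametric Identification of Differentiated Products Demand Using Micro Data,'' \emph{Econometrica}, 92, 1135--1162, and Supplement.
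\item Berry, S., J. Levinsohn, and A. Pakes (1995): ``Automobile Prices in Market Equilibrium,'' \emph{Econometrica}, 63, 841--890.
\item Borusyak, K., J. Chen, P. Hull, and L. Lei (2026): ``Nonparametric Identification of Demand without Exogenous Product Characteristics,'' arXiv:2512.23211.
\item Charalambides, M. (2012): ``On Restricting Cauchy--Pexider Equations to Submanifolds,'' arXiv:1203.5370.
\item Chen, J. (2025): ``Reinterpreting Demand Estimation,'' arXiv:2503.23524.
\item D'Haultf{\oe}uille, X., and P. F\'evrier (2015): ``Identification of Nonseparable Triangular Models with Discrete Instruments,'' \emph{Econometrica}, 83, 1199--1210.
\item Fine, N. J., and H. S. Wilf (1965): ``Uniqueness Theorems for Periodic Functions,'' \emph{Proceedings of the American Mathematical Society}, 16, 109--114.
\item Grigorian, R. (2026): ``Uniformly Consistent Semi-nonparametric Demand Estimation with Micro-Data,'' arXiv:2607.21323.
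\item Newey, W. K., and J. L. Powell (2003): ``Instrumental Variable Estimation of Nonparametric Models,'' \emph{Econometrica}, 71, 1565--1578.
\item Rad\'o, F., and J. A. Baker (1987): ``Pexider's Equation and Aggregation of Allocations,'' \emph{Aequationes Mathematicae}, 32, 227--239.
\item Torgovitsky, A. (2015): ``Identification of Nonseparable Models Using Instruments with Small Support,'' \emph{Econometrica}, 83, 1185--1197.
\end{list}

\end{document}
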